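\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{explanation}[theorem]{Explanation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\OD}{{\rm OD}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\Ax}{{\rm Ax}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\qu}{{\rm qu}}
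\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\hrtg}{hrtg}
\DeclareMathOperator{\Rang}{Rang}

\begin{document}

\title{pcf without choice: one power set suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E04, 03E45}
\keywords{set theory, weak choice, pcf, ranks, ordinal definability}

\begin{abstract}
We work in $\ZF+\DC$. Shelah proved that if the countable subsets of
every ordinal can be well ordered, and so can $\cP(\cP(\kappa))$, then
every $[\lambda]^\kappa$ can be well ordered. We remove one power set and
make the hypothesis local. The result is an equivalence: for infinite
$\kappa\le\lambda$, the set $[\lambda]^\kappa$ can be well ordered if and
only if $[\lambda]^{\aleph_0}$ and $\cP(\kappa)$ can. We also reduce the
index set in his representation of ${}^Y\lambda$ as a union of well ordered
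sets. Finally, for singular $\mu$ of uncountable cofinality, a well ordering
of the bounded subsets of $\mu$ defines a well ordering of $\cP(\mu)$, with
no assumption on cardinal arithmetic.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent \S0 \quad Introduction, pg.\pageref{s0}

\S(0A) \quad Background, aims and results

\S(0B) \quad Preliminaries
\begin{enumerate}
\item[] [Definability from a subset of $\sigma$ (\ref{def}, \ref{obs});
ranks and the filter $D[f]$ (\ref{rank}, \ref{filter}).]
\end{enumerate}
\medskip

\noindent \S1 \quad Functions with definable initial segments, pg.\pageref{s1}
\begin{enumerate}
\item[] [On a countably directed order of size $\sigma$, such a function is
definable from a subset of $\sigma$ (\ref{key}). We apply this to trees and
to singular cardinals (\ref{branch}).]
\end{enumerate}
\medskip

\noindent \S2 \quad Representing ${}^\kappa\lambda$ over $\cP(\kappa)$, pg.\pageref{s2}
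\begin{enumerate}
\item[] [We prove the representation theorem and the equivalence, and deduce
a covering statement (\ref{cover}).]
\end{enumerate}
\medskip

\noindent \S3 \quad Concluding remarks, pg.\pageref{s3}
\begin{enumerate}
\item[] [Sharpness, successors of singular cardinals, and what is left open.]
\end{enumerate}

\section{Introduction}\label{s0}

\subsection*{(0A) Background, aims and results}

Let $\Ax_4$ be the statement that $[\lambda]^{\aleph_0}$ is well orderable
for every $\lambda$. In \cite{Sh835} Shelah showed that, under this axiom,
the failure of choice in ${}^Y\lambda$ is bounded in terms of $Y$ alone. His
main theorem and its consequences (\cite[1.2, 1.3, 3.6]{Sh835}) are as
follows.

\begin{theorem}[Shelah]\label{old}
{\rm [DC]} 1) If $[\lambda]^{\aleph_0}$ is well orderable, then there is a
family of well ordered sets of partial functions, indexed by a set
$\Fil^4_{\aleph_1}(Y)$, such that each member of ${}^Y\lambda$ is the union
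of countably many of these partial functions.

\noindent 2) Under $\Ax_4$, the set ${}^Y\lambda$ is the union of a family of
well ordered sets indexed by ${}^\omega(\Fil^4_{\aleph_1}(Y))$.

\noindent 3) Under $\Ax_4$, if $\cP(\cP(\kappa))$ is well orderable then so is
every $[\lambda]^\kappa$.
\end{theorem}

A member of $\Fil^4_{\aleph_1}(Y)$ consists of two $\aleph_1$-complete filters
on $Y$ and some further data, so the index set is about as large as
$\cP(\cP(Y))$. The refinement in \cite[\S(2B)]{Sh1005} keeps this index set.
The only evident lower bound is $\cP(Y)$. Our aim is to close the gap. For
well orderability we close it completely.

\begin{theorem}\label{A}
{\rm [DC]} For infinite cardinals $\kappa\le\lambda$ the following are
equivalent:
\begin{enumerate}
\item[$(a)$] $[\lambda]^\kappa$ is well orderable;
\item[$(b)$] $[\lambda]^{\aleph_0}$ and $\cP(\kappa)$ are well orderable.
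\end{enumerate}
\end{theorem}

Write $W\le_{\qu}Z$ when $W$ is empty or is the range of a function on $Z$.
So $W\le_{\qu}P\times\mu$ for some ordinal $\mu$ means that $W$ is the union
of a $P$-indexed family of well ordered sets, with the well orderings given.
This is the local form of Blass's small violations of choice \cite{Bl}.

\begin{theorem}\label{B}
{\rm [DC]} Assume that $[\lambda]^{\aleph_0}$ is well orderable.

\noindent 1) For every set $Y$ with at least two elements,
${}^Y\lambda\le_{\qu}\cP({}^\omega Y)\times\mu$ for some ordinal $\mu$.

\noindent 2) For an infinite cardinal $\kappa$ we have
${}^\kappa\lambda\le_{\qu}\cP(\kappa)\times\mu$ for some ordinal $\mu$,
provided that at least one of the following holds:
\begin{enumerate}
\item[$(a)$] every $\kappa$-sequence of non-empty subsets of $\cP(\kappa)$ has
a choice function;
\item[$(b)$] $\kappa=\sup_{n<\omega}\kappa_n$ for infinite cardinals
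$\kappa_n\le\kappa$ such that each $([\kappa_n]^{\le\aleph_0},\subseteq)$ has a
cofinal subset of cardinality $\le\kappa$.
\end{enumerate}
\end{theorem}

Clause (b) holds if $\kappa=\aleph_1$, or if $\kappa^{\aleph_0}=\kappa$, or if
$\cf(\kappa)=\aleph_0<\kappa$ and $|\alpha|^{\aleph_0}\le\kappa$ for all
$\alpha<\kappa$. The index set in part (2) is optimal (\ref{sharp}). We do not
know whether part (2) is true when both (a) and (b) fail; there we have only
the weaker bounds of part (1) and of \ref{countable}. This does not affect
Theorem \ref{A}.

A second line of work concerns a singular cardinal $\mu$ of uncountable
cofinality. By \cite[4.6]{Sh497}, under $\DC$, if $\mu$ is strong limit and
$\mathscr H(\mu)$ is well orderable, then so is $\cP(\mu)$. The version for
trees in \cite[3.1]{Sh835} needs a well ordering of $\cP(\cP(\cf(\mu)))$.
Recently Benhamou, Cummings, Goldberg, Hayut and Poveda
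\cite[Theorem 3.21]{BCGHP} proved in $\ZFC$ that if $2^{\cf(\mu)}<\mu$, then
$\mu$ is not the least ordinal with a subset outside $\HOD$. We remove the
assumptions on cardinal arithmetic from these results, using only $\DC$.

\begin{theorem}\label{C}
{\rm [DC]} 1) Let $T$ be a tree whose set of nodes is well orderable and whose
height has cofinality $\kappa>\aleph_0$. Then its set of cofinal branches is
$\le_{\qu}\cP(\kappa)\times\nu$ for some ordinal $\nu$.

\noindent 2) Let $\mu>\cf(\mu)>\aleph_0$. If the set of bounded subsets of
$\mu$ is well orderable, then so is $\cP(\mu)$. If all bounded subsets of $\mu$
are in $\HOD$, then $\cP(\mu)\subseteq\HOD$.
\end{theorem}

\begin{explanation}
Why are there two power sets in \ref{old}, and how is one avoided? A function
$f:S\to\Ord$ is the least function of its rank modulo a suitable filter $D$.
So an ordinal and $D$ nearly determine $f$, but $D$ is a set of subsets of $S$.

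We make no attempt to define $D$. Instead we take a minimal definable bound
$h$ of $f$ and suppose that $f<h$. Given $X\in D$, at each $u\in S$ we record
the first function in a fixed list which lies between $f$ and $h$ on the part
of $X$ below $u$. When $X$ shrinks the record can only go down, and at each $u$
it has few possible values. Hence it stabilizes modulo a second filter $D'$.
To compute $D'$ we need only the position of each value among the possible
ones, and these positions are coded by one subset of $S$.

Modulo $D'$, the record of $f$ is the least among the records of all functions
of that rank. So it is definable modulo $D'$. From it we read off a definable
bound below $h$, a contradiction.
\end{explanation}

Several ingredients are borrowed. The ranks are those of Galvin and Hajnal
\cite{GH}, and the use of varying filters is Shelah's (\cite{Sh71},
\cite{Sh835}). Coding a function by its initial segments and lowering a bound
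are standard devices of cardinal arithmetic; see \cite{AM}. Claim \ref{ladder}
adapts Larson and Shelah \cite[Theorem 3.1]{LS}, with the counting by
intervals that goes back to Ketonen \cite{Ke}. As far as we know, the second
filter $D'$ is new.

\subsection*{(0B) Preliminaries}

\begin{convention}
From now on $\ZF+\DC$ is assumed. Cardinals are initial ordinals, filters are
proper, and countable sets may be finite. Definability, cofinality and
stationarity are computed in $\mathbf V$ unless an inner model is named.
\end{convention}

\begin{notation}
1) $\hrtg(Z)$ is the least ordinal $\alpha$ for which $\alpha\le_{\qu}Z$ fails.

\noindent 2) For ordinal valued functions, $f\le g$ is meant pointwise, and
$\le_D$, $<_D$, $=_D$ are meant modulo the filter $D$. The family of sets
meeting every member of $D$ is $D^+$.

\noindent 3) $\sigma$ denotes an infinite ordinal. As a pairing function on it
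we use the first bijection $\sigma\times\sigma\to\sigma$ in $\mathbf L$.
\end{notation}

For a set $p$, let $\OD_p$ be the class of sets definable from ordinals and the
single parameter $p$, and let $\HOD_p$ be its hereditary part. We write
$\OD_{p,a}$ for $\OD_{(p,a)}$. The following facts are standard in $\ZF$
(\cite[Ch.~13]{Je}). The class $\HOD_p$ is an inner model of $\ZFC$, and it
contains each of its subsets which is in $\OD_p$. There is a map $\mathbf e_p$
from $\Ord$ onto $\OD_p$, defined from $p$ by a fixed formula.

\begin{definition}\label{def}
1) For $z\in\OD_p$, let $\#_p(z)$ be the least $\alpha$ with
$\mathbf e_p(\alpha)=z$.

\noindent 2) A set $z$ is \emph{$(p,\sigma)$-definable} when $z\in\OD_{p,a}$
for some $a\subseteq\sigma$.
\end{definition}

\begin{observation}\label{obs}
1) Every subset of a finite power of $\sigma$ is $(p,\sigma)$-definable. So is
anything definable from ordinals and finitely many $(p,\sigma)$-definable sets.
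In particular, for $a\subseteq\sigma$, being $((p,a),\sigma)$-definable is the
same as being $(p,\sigma)$-definable.

\noindent 2) If $\tau\le\sigma$ and $\langle a_i:i<\tau\rangle$ is a sequence of
subsets of $\sigma$, then for some $a\subseteq\sigma$ the class $\OD_{p,a}$
includes every $\OD_{p,a_i}$.

\noindent 3) If $W,P$ are sets and each member of $W$ is in $\OD_{p,a}$ for some
$a\in P$, then $W\le_{\qu}P\times\mu$ for some ordinal $\mu$.

\noindent 4) Let $X\subseteq\sigma$, and let $\langle C_v:v\in X\rangle$ be a
$(p,\sigma)$-definable sequence of sets of ordinals. Suppose that there is a
sequence $\langle e_v:v\in X\rangle$ with $e_v$ mapping $\sigma$ onto $C_v$. Then
every member of $\prod_{v\in X}C_v$ is $(p,\sigma)$-definable.
\end{observation}

\begin{proof}
Parts (1) and (2) follow by pairing. For (3), use Replacement to bound the
ordinals needed in the map $(a,\alpha)\mapsto\mathbf e_{p,a}(\alpha)$.

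For (4), the set $\{(v,i,j):e_v(i)\le e_v(j)\}\subseteq\sigma^3$ determines the
position of each $e_v(i)$ in $C_v$. So $\langle e_v:v\in X\rangle$ is
$(p,\sigma)$-definable. A member $f$ of the product is defined from this
sequence and the set $\{(v,i):e_v(i)=f(v)\}$.
\end{proof}

\begin{definition}\label{rank}
Let $D$ be an $\aleph_1$-complete filter on $S$ and let $f:S\to\Ord$.

\noindent 1) $\rk_D(f)=\sup\{\rk_D(g)+1:g<_Df\}$. This is an ordinal, since by
$\DC$ the relation $<_D$ is well founded, and since it is enough to consider
$g\le f$.

\noindent 2) $D[f]$ is the family of subsets of $S$ which include a set
$\{s\in Z:f(s)\le g(s)\}$, where $Z\in D$ and $\rk_D(g)\ge\rk_D(f)$.
\end{definition}

The filter $D[f]$ plays the role of the dual of Shelah's ideal $J[f,D]$. We
prove what we need about it.

\begin{claim}\label{filter}
$D[f]$ is an $\aleph_1$-complete filter extending $D$, definable from $D$ and
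$f$. If $\rk_D(g)\ge\rk_D(f)$ then $f\le_{D[f]}g$.
\end{claim}

\begin{proof}
First we show by induction on $\alpha$ that if $\rk_D(g_n)\ge\alpha$ for all
$n<\omega$, then the pointwise minimum $\min_ng_n$ has rank $\ge\alpha$. Given
$\beta<\alpha$, choose $g'_n<_Dg_n$ of rank $\ge\beta$. By completeness
$\min_ng'_n<_D\min_ng_n$, and by induction $\min_ng'_n$ has rank $\ge\beta$. So
$\min_ng_n$ has rank $>\beta$, as required.

Since $f(s)\le g_n(s)$ for all $n$ exactly when $f(s)\le\min_ng_n(s)$, it
follows that $D[f]$ is closed under countable intersections. If a set
$\{s\in Z:f(s)\le g(s)\}$ as in \ref{rank}(2) were empty, then $g<_Df$,
contrary to $\rk_D(g)\ge\rk_D(f)$. Taking $g=f$ shows that $D\subseteq D[f]$.
The rest is immediate from the definition.
\end{proof}

\section{Functions with definable initial segments}\label{s1}

Nothing about $[\lambda]^{\aleph_0}$ is assumed in this section.

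\begin{definition}
1) A \emph{$(p,\sigma)$-frame} is a non-empty quasi-order
$(S,\le_S)\in\HOD_p$ with $S\subseteq\sigma$, in which every countable subset
(from $\mathbf V$) has an upper bound.

\noindent 2) For $u\in S$ let $\hat u=\{v\in S:v\le_Su\}$. The \emph{cone above}
$u$ is $\{v\in S:u\le_Sv\}$.

\noindent 3) A function $x:S\to\Ord$ is \emph{$p$-local} when
$x\rest\hat u\in\OD_p$ for every $u\in S$.
\end{definition}

\begin{theorem}\label{key}
Every $p$-local function on a $(p,\sigma)$-frame is $(p,\sigma)$-definable.
\end{theorem}

Before the proof we draw a conclusion, which includes Theorem \ref{C}.

\begin{conclusion}\label{branch}
1) Theorem \ref{C}(1) holds.

\noindent 2) If $\mu>\cf(\mu)>\aleph_0$ and every bounded subset of $\mu$ is in
$\OD_p$, then every subset of $\mu$ is in $\OD_p$.
\end{conclusion}

\begin{proof}[Proof of \ref{branch} and \ref{C}]
1) Let $p$ consist of $T$, a well ordering of its nodes, and an increasing
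sequence $\langle\delta_i:i<\kappa\rangle$ cofinal in its height. Then
$(\kappa,\le)$ is a $(p,\kappa)$-frame and every node is in $\OD_p$. Given a
cofinal branch $B$, let $x(i)=\#_p(z_i)$, where $z_i$ is the node of $B$ on level
$\delta_i$. A node determines its predecessors, so $x$ is $p$-local. By
\ref{key}, $x$ and hence $B$ are $(p,\kappa)$-definable. Now use \ref{obs}(3).

2) Let $\kappa=\cf(\mu)$, let $\langle\mu_i:i<\kappa\rangle$ be increasing and
cofinal in $\mu$, and let $Z\subseteq\mu$. Put $x(i)=\#_p(Z\cap\mu_i)$. Then
$x\rest(i+1)$ is definable from $p$ and the two bounded sets $Z\cap\mu_i$ and
$\{\mu_j:j\le i\}$. So $x$ is $p$-local, and by \ref{key} it is in $\OD_{p,a}$
for some $a\subseteq\kappa$. But $a$ is bounded in $\mu$, so $x\in\OD_p$. Hence
$Z=\bigcup_i\mathbf e_p(x(i))\in\OD_p$.

For \ref{C}(2), take $p$ to be the given well ordering, or $p=\emptyset$.
\end{proof}

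We need two claims on ordinals of small cofinality.

\begin{claim}\label{ladder}
Fix $q$ and $\sigma$, and let $N=\HOD_q$. Call a function $\xi$ from a subset of
$\sigma$ to $\Ord$ \emph{tight} when $\cf^N(\alpha)\le\sigma$ for every ordinal
$\alpha$ of cofinality $\aleph_0$ with $\alpha=\sup(\alpha\cap\Rang(\xi))$.

For each limit ordinal $\delta$ we can define, uniformly from $q,\sigma,\delta$,
a cofinal set $C_\delta\subseteq\delta$ with the following property. If $\xi$ is
tight and $\Rang(\xi)$ is a cofinal subset of $\delta$, then a function from
$\sigma$ onto $C_\delta$ can be defined uniformly from $q,\sigma,\xi$.
\end{claim}

\begin{proof}
Let $T$ be the class of limit ordinals $\alpha$ with $\cf^N(\alpha)\le\sigma$.
For $\alpha\in T$, let $c_\alpha$ be the function in $N$ from $\sigma$ onto a
cofinal subset of $\alpha$ for which $\#_q(c_\alpha)$ is least.

If $\delta\in T$, put $C_\delta=\Rang(c_\delta)$. If $\delta\notin T$ and there
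is no $\xi$ as in the claim, put $C_\delta=\delta$. So assume that
$\delta\notin T$ and that $\xi$ is as in the claim. By tightness
$\cf(\delta)>\aleph_0$. Hence the set $E$ of limit ordinals $\alpha<\delta$ with
$\alpha=\sup(\alpha\cap\Rang(\xi))$ is a club of $\delta$. For
$\beta<\gamma<\delta$ let
\[
T_{\beta,\gamma}=\{\alpha\in T\cap\delta:
\Rang(c_\alpha)\cap[\beta,\gamma)\ne\emptyset\}.
\]
\begin{enumerate}
\item[$(*)$] For each $\beta<\delta$ there is $\gamma\in(\beta,\delta)$ such
that $T_{\beta,\gamma}$ is stationary in $\delta$.
\end{enumerate}
[Why? Otherwise use $\DC$ to choose ordinals
$\beta<\gamma_0<\gamma_1<\dots$ in $E$ and clubs $E_n$ disjoint from
$T_{\beta,\gamma_n}$, with $\gamma_{n+1}\in E_0\cap\dots\cap E_n$. Then
$\alpha=\sup_n\gamma_n$ lies in $E$ and in every $E_n$. By tightness
$\alpha\in T$. Some value of $c_\alpha$ lies in $[\beta,\alpha)$, hence in some
$[\beta,\gamma_n)$. So $\alpha\in E_n\cap T_{\beta,\gamma_n}$, a contradiction.]

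Let $\beta_0=0$, let $\beta_{\varepsilon+1}$ be the least $\gamma$ as in $(*)$
for $\beta_\varepsilon$, and take suprema at limits, until $\delta$ is reached.
Let $C_\delta$ be the set of the $\beta_\varepsilon$ below $\delta$. This
definition does not mention $\xi$.

For $\alpha\in E\cap T$ and $j<\sigma$, send $(\alpha,j)$ to the unique
$\beta_\varepsilon$ with
$c_\alpha(j)\in[\beta_\varepsilon,\beta_{\varepsilon+1})$. This map is onto
$C_\delta$, because $E$ meets every
$T_{\beta_\varepsilon,\beta_{\varepsilon+1}}$. Also, $E$ is mapped one-to-one
into $\sigma$ by sending $\alpha$ to the least $u$ with
$\xi(u)=\min(\Rang(\xi)\setminus(\alpha+1))$. Pairing now gives the required
function.
\end{proof}

\begin{claim}\label{small}
Let $S$ be a $(q,\sigma)$-frame and let $N=\HOD_q$.

\noindent 1) Every $q$-local function on $S$ is tight in the sense of
\ref{ladder}.

\noindent 2) If $t$ is $q$-local and its values are below
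$\gamma=((2^\sigma)^+)^N$, then $t$ is $(q,\sigma)$-definable.

\noindent 3) Let $X\subseteq S$ and let $h:X\to\Ord$ be $(q,\sigma)$-definable.
Suppose that $\langle\xi_v:v\in X\rangle$ is a sequence of $q$-local functions,
and that each $\Rang(\xi_v)$ is a cofinal subset of the limit ordinal $h(v)$.
Then every $f\in\prod_{v\in X}h(v)$ is $\le$ some $(q,\sigma)$-definable member
of this product.
\end{claim}

\begin{proof}
1) Let $\xi$ be $q$-local, and let $\xi(u_n)$, $n<\omega$, be strictly increasing
with limit $\alpha$. Take $u$ above all the $u_n$. Then
$\alpha\cap\Rang(\xi\rest\hat u)$ is cofinal in $\alpha$, belongs to $N$, and has
cardinality $\le\sigma$ there.

2) Suppose first that $\Rang(t)\subseteq\beta<\gamma$. Take a one-to-one
$j:\beta\to\cP(\sigma)$ in $N$. Then $t$ is defined from $j$ and
$\{(u,i):i\in j(t(u))\}\subseteq\sigma\times\sigma$.

Otherwise $\Rang(t)$ is cofinal in $\gamma$. By part (1) and \ref{ladder},
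$\sigma$ maps onto $C_\gamma$. Since $C_\gamma\in N$ and $\gamma$ is regular in
$N$, the order type of $C_\gamma$ is $\gamma$. So $\sigma$ maps onto $\gamma$,
and we apply \ref{obs}(4) to the constant sequence with value $\gamma$.

3) The sequence $\langle C_{h(v)}:v\in X\rangle$ is $(q,\sigma)$-definable. By
part (1) and the uniformity in \ref{ladder}, there is a sequence of functions
from $\sigma$ onto its terms. By \ref{obs}(4), the function
$v\mapsto\min(C_{h(v)}\setminus f(v))$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $x$ be $p$-local on the frame $S$. Say \emph{tame} for
$(p,\sigma)$-definable. Put
\[
f(u)=\#_p(x\rest\hat u)\qquad(u\in S).
\]
If $v\le_Su$ then $\hat v\subseteq\hat u$, so $f$ is $p$-local too. If
$Z\subseteq S$ is cofinal, then $x=\bigcup_{u\in Z}\mathbf e_p(f(u))$. So we may
assume, toward a contradiction,
\begin{enumerate}
\item[$(*)_0$] there is no cofinal $Z\subseteq S$ such that $f\rest Z$ is tame.
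\end{enumerate}

\medskip\noindent
\underline{Stage A}: The first filter.

Let $D_0$ be the filter on $S$ generated by the cones. It is $\aleph_1$-complete
and belongs to $\OD_p$. Fix an ordinal $\chi$ above the values of $f$ and let
\[
\cG=\{g\in{}^S\chi:\rk_{D_0}(g)\ge\rk_{D_0}(f)\}.
\]
Then $f\in\cG$. Also $\cG\in\OD_p$, since only the ordinal $\rk_{D_0}(f)$ enters
its definition.

Let $D_1=D_0[f]$. There are tame functions $h\ge f$, for instance constant ones.
Choose one with $\rk_{D_1}(h)$ least, and let $D=D_1[h]$. We do not claim that
$D_1$ or $D$ is tame. By \ref{filter}, $D$ is a filter extending $D_0$, and
\begin{enumerate}
\item[$(*)_1$] $f\le_Dg$ for every $g\in\cG$;
\item[$(*)_2$] $h\le_Dh'$ for every tame $h'\ge f$.
\end{enumerate}
The restriction of $f$ to $\{u:f(u)=h(u)\}$ is tame, so by $(*)_0$ this set is
not cofinal. Fix a cone $E$ on which $f<h$. Then $E\in D$ and $E\in\OD_p$.

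\medskip\noindent
\underline{Stage B}: The records.

Choose $b\subseteq\sigma$ with $h\in\OD_{p,b}$, and let $q=(p,b)$ and $N=\HOD_q$.
For $u\in S$ let $w_u=\hat u\cap E$. List the set
\[
N\cap\prod_{v\in w_u}h(v)
\]
as $\langle k^u_\alpha:\alpha<\mu_u\rangle$, in increasing order of $\#_q$. The
whole array $\langle k^u_\alpha:u\in S,\ \alpha<\mu_u\rangle$ is in $\OD_q$. The
function $f\rest w_u$ occurs in the $u$-th list, because $f$ is $p$-local and
$f<h$ on $E$.

For $g:S\to\Ord$ and $X\subseteq E$, define the \emph{record}
$\varphi[g,X]:S\to\Ord$ by
\[
\varphi[g,X](u)=\min\bigl(\{\alpha<\mu_u:
g(v)\le k^u_\alpha(v)\text{ for all }v\in X\cap w_u\}\cup\{\mu_u\}\bigr).
\]
Directly from the definition,
\begin{enumerate}
\item[$(*)_3$] $\varphi[f,X](u)<\mu_u$; and if $X'\subseteq X$ and $f\le g$ on
$X'$, then $\varphi[f,X']\le\varphi[g,X]$.
\end{enumerate}
Next let
\begin{align*}
B^u_\alpha&=\{v\in w_u:f(v)\le k^u_\alpha(v)\},\\
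V_u&=\{\alpha<\mu_u:B^u_\alpha\not\subseteq B^u_\beta
\text{ for all }\beta<\alpha\}.
\end{align*}
\begin{enumerate}
\item[$(*)_4$] $\varphi[f,X](u)\in V_u$ for every $X\subseteq E$, and
$\otp(V_u)<((2^\sigma)^+)^N$.
\end{enumerate}
[Why? The ordinal $\varphi[f,X](u)$ is the least $\alpha$ with
$X\cap w_u\subseteq B^u_\alpha$, so it is in $V_u$. The sequence
$\langle B^u_\alpha:\alpha<\mu_u\rangle$ is definable from $q$, $E$, $u$ and
$f\rest w_u$, so it is in $N$. It is one-to-one on $V_u$ and its terms are
subsets of $\sigma$.]

For $X\subseteq E$ define $t_X(u)=\otp(V_u\cap\varphi[f,X](u))$. By $(*)_4$,
\begin{enumerate}
\item[$(*)_5$] $t_X(u)\le t_{X'}(u)$ if and only if
$\varphi[f,X](u)\le\varphi[f,X'](u)$.
\end{enumerate}

\medskip\noindent
\underline{Stage C}: The second filter.

Among the sets $X\in D$ with $X\subseteq E$, fix one for which $\rk_{D_0}(t_X)$
is least. Let
\[
q'=(q,X),\qquad\varphi=\varphi[f,X],\qquad D'=D_0[t_X].
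\]
\begin{enumerate}
\item[$(*)_6$] $\varphi$ and $t_X$ are $q'$-local, and $D'$ is tame.
\end{enumerate}
[Why? If $u'\le_Su$ then $w_{u'}\subseteq w_u$. So $\varphi\rest\hat u$ and
$t_X\rest\hat u$ are definable from $q'$, $E$, $u$ and $f\rest w_u$. Since
$N\subseteq\HOD_{q'}$, by $(*)_4$ the values of $t_X$ are below the
$(2^\sigma)^+$ of $\HOD_{q'}$. By \ref{small}(2) and \ref{obs}(1), $t_X$ is tame.
Hence so is $D'$.]
\begin{enumerate}
\item[$(*)_7$] $\varphi\le_{D'}\varphi[g,X]$ for every $g\in\cG$.
\end{enumerate}
[Why? Let $X'=\{v\in X:f(v)\le g(v)\}$. By $(*)_1$ we have $X'\in D$, so
$\rk_{D_0}(t_{X'})\ge\rk_{D_0}(t_X)$ by the choice of $X$. By \ref{filter},
$t_X\le_{D'}t_{X'}$. Now $(*)_5$ and $(*)_3$ give
$\varphi\le_{D'}\varphi[f,X']\le\varphi[g,X]$.]

Let $\Psi$ be the set of those members of $\{\varphi[g,X]:g\in\cG\}$ which are
$\le_{D'}$ all its members. It is defined from $\cG$, $q'$, $E$ and $D'$. Since
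$f\in\cG$, by $(*)_6$ and $(*)_7$ we get
\begin{enumerate}
\item[$(*)_8$] $\Psi$ is tame, $\varphi\in\Psi$, and $\psi=_{D'}\varphi$ for
every $\psi\in\Psi$.
\end{enumerate}

\medskip\noindent
\underline{Stage D}: Lowering $h$.

For $v\in X$ define $\xi_v:S\to h(v)$ by
\[
\xi_v(u)=\begin{cases}k^u_{\varphi(u)}(v)&\text{if }v\le_Su,\\
0&\text{otherwise.}\end{cases}
\]
This makes sense, as $v\le_Su$ implies $v\in w_u$. By $(*)_6$ each $\xi_v$ is
$q'$-local. By the definition of $\varphi$, we have $f(v)\le\xi_v(u)$ for all $u$
in the cone above $v$, and this cone is in $D'$. For $v\in X$ let
\[
h_1(v)=\min\bigl\{\beta:\{u\in S:\xi_v(u)\le\beta\}\in(D')^+\bigr\}.
\]
\begin{enumerate}
\item[$(*)_9$] $f(v)\le h_1(v)\le h(v)$ for $v\in X$, and $h_1$ is tame.
\end{enumerate}
[Why? The inequalities follow from what was just said. By $(*)_8$, $h_1(v)$ is
the least $\beta$ such that, for some $\psi\in\Psi$, the set
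\[
\{u\in S:v\le_Su,\ \psi(u)<\mu_u\text{ and }k^u_{\psi(u)}(v)\le\beta\}
\]
is in $(D')^+$. This description uses only tame parameters.]

Let $X_1=\{v\in X:h_1(v)=h(v)\}$. If $v\in X_1$, then no $\beta<h(v)$ is an upper
bound of $\Rang(\xi_v)$. So $h(v)$ is a limit ordinal and $\Rang(\xi_v)$ is
cofinal in it. By \ref{small}(3), applied to $q'$ and $h\rest X_1$, there is a
tame function $h_2$ on $X_1$ with $f\le h_2<h$ on $X_1$.

Let $h'$ agree with $h_2$ on $X_1$, with $h_1$ on $X\setminus X_1$, and with $h$
on $S\setminus X$. Then $h'$ is tame, $h'\ge f$, and $h'<h$ everywhere on $X$.
As $X\in D$, this contradicts $(*)_2$.
\end{proof}

\section{Representing ${}^\kappa\lambda$ over $\cP(\kappa)$}\label{s2}

\begin{hypothesis}\label{hyp}
$\lambda$ is an infinite cardinal, and every countable subset of $\lambda$ is in
$\OD_p$.
\end{hypothesis}

If $[\lambda]^{\aleph_0}$ is well orderable, any well ordering of it can serve as
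$p$. By pairing, every countable subset of $\lambda\times\lambda$ is in $\OD_p$
too.

\begin{claim}\label{countable}
Let $\kappa\le\lambda$ be an infinite ordinal. Suppose that
$\bar s=\langle s_u:u<\sigma\rangle$ is $(p,\sigma)$-definable and lists a cofinal
subset of $([\kappa]^{\le\aleph_0},\subseteq)$, possibly with repetitions. Then
every $f\in{}^\kappa\lambda$ is $(p,\sigma)$-definable.
\end{claim}

Note that if $\kappa\le\sigma$, then $\bar s$ is automatically
$(p,\sigma)$-definable.

\begin{proof}
Choose $a\subseteq\sigma$ with $\bar s\in\OD_{p,a}$. Let $S=\sigma$, with
$v\le_Su$ when $s_v\subseteq s_u$. A countable union of countable sets is
countable, so this is a $((p,a),\sigma)$-frame. By \ref{hyp} we can define
$x(u)=\#_p(f\rest s_u)$. The function $x\rest\hat u$ is definable from $p$,
$\bar s$ and $f\rest s_u$, so $x$ is $(p,a)$-local. By \ref{key}, $x$ is
$(p,\sigma)$-definable, and so is $f=\bigcup_u\mathbf e_p(x(u))$.
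\end{proof}

\begin{theorem}\label{rep}
If $\kappa$ is an infinite cardinal satisfying clause (a) or clause (b) of
\ref{B}(2), then every $f\in{}^\kappa\lambda$ is $(p,\kappa)$-definable.
\end{theorem}

\begin{proof}
We follow the usual inductive computation of cardinal powers. Say \emph{tame}
for $(p,\kappa)$-definable, and write $N_a=\HOD_{p,a}$ for $a\subseteq\kappa$.
Suppose that the theorem fails. Let $\delta\le\lambda$ be least such that some
$f:\kappa\to\delta$ is not tame, and fix such an $f$.
\begin{enumerate}
\item[$(*)_1$] $\delta>\kappa$ is a limit ordinal, and
$\tau:=\cf(\delta)\le\kappa$.
\end{enumerate}
[Why? Subsets of $\kappa\times\kappa$ are tame, so $\delta>\kappa$. If
$\delta=\beta+1$, a definable bijection of $\delta$ with $\beta$ contradicts
minimality. Again by minimality, $\Rang(f)$ is cofinal in $\delta$.]
\begin{enumerate}
\item[$(*)_2$] For each $a\subseteq\kappa$ there is in $N_a$ a one-to-one
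function from $N_a\cap\bigcup_{\beta<\delta}{}^\kappa\beta$ into $\delta$.
\end{enumerate}
[Why? As $N_a\models\ZFC$, it suffices to show that
$N_a\models|{}^\kappa\beta|<\delta$ for each $\beta<\delta$. If this fails, there
is a one-to-one $j:\delta\to{}^\kappa\beta$ in $N_a$. The function
$(i,i')\mapsto j(f(i))(i')$ maps $\kappa\times\kappa$ into $\beta$, so it is tame
by minimality. But $f$ is definable from it and $j$.]

Fix an increasing sequence $\langle\delta_i:i<\tau\rangle$ cofinal in $\delta$.
Let $f_i(\alpha)=\min\{f(\alpha),\delta_i\}$ for $\alpha<\kappa$. Then $f$ is the
pointwise supremum of the $f_i$.

\medskip\noindent
\underline{Case 1}: Clause (a) holds.

By minimality of $\delta$, each $f_i$ is tame, and so is each sequence
$d_i=\langle\delta_{i'}:i'\le i\rangle$. By clause (a) and \ref{obs}(2), there is
one $a\subseteq\kappa$ such that all the $f_i$ and $d_i$ are in $N_a$. Let $j$ be
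as in $(*)_2$ for this $a$, and define $x:\tau\to\delta$ by $x(i)=j(f_i)$.

If $\tau=\omega$, then $x\in\OD_p$ by \ref{hyp}. If $\tau>\omega$, then
$(\tau,\le)$ is a $((p,a),\kappa)$-frame. Moreover $x\rest(i+1)$ is definable from
$j$, $f_i$ and $d_i$, so $x$ is $(p,a)$-local and \ref{key} applies. In both cases
$x$ is tame. Since $f$ is definable from $x$ and $j$, this is a contradiction.

\medskip\noindent
\underline{Case 2}: Clause (b) holds.

By \ref{countable} with $\sigma=\kappa$, every function from some $\kappa_n$ into
$\lambda$ is tame. So $\kappa_n<\kappa$ for all $n$, and $\kappa$ is singular. As
$\tau\le\kappa$ is regular, $\tau\le\kappa_n$ for some $n$. Hence all functions
from $\tau$ or $\tau\times\omega$ into $\lambda$ are tame.

By countable choice and \ref{obs}(2), there is $a\subseteq\kappa$ such that $N_a$
contains $\langle\delta_i:i<\tau\rangle$ and every $f\rest\kappa_n$. Let $f_{i,n}$
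agree with $f_i$ on $\kappa_n$ and be $0$ on the rest of $\kappa$. Then
$f_{i,n}\in N_a$. With $j$ as in $(*)_2$, the function $(i,n)\mapsto j(f_{i,n})$ is
tame. It defines $f$ together with $j$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $p$ be a well ordering of $[\lambda]^{\aleph_0}$. Part (2) follows from
\ref{rep} and \ref{obs}(3).

For part (1), let $f:Y\to\lambda$ and $\kappa=\otp(\Rang(f))$. Write
$f=e\circ\pi$, where $\pi$ maps $Y$ onto $\kappa$ and $e:\kappa\to\lambda$ is
increasing. The function $\pi$ is definable from
\[
R=\{(y,y')\in Y\times Y:f(y)\le f(y')\}.
\]
We claim that $f\in\OD_{p,(R,a')}$ for some $a'\subseteq{}^\omega Y$.

If $\kappa$ is finite then $e\in\OD$, and we are done. Otherwise, by \ref{hyp} we
can list ${}^\omega\kappa$ as $\langle r_u:u<\sigma\rangle$ in increasing order of
$\#_p$. This list is in $\OD_p$. By \ref{countable}, with $s_u=\Rang(r_u)$, there is
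$a\subseteq\sigma$ such that $e\in\OD_{p,a}$. Let
\[
a'=\{y\in{}^\omega Y:\pi\circ y=r_u\text{ for some }u\in a\}.
\]
By countable choice, each $r_u$ has the form $\pi\circ y$. So $a$ is definable from
$p$, $\pi$ and $a'$, which proves the claim.

By \ref{obs}(3),
${}^Y\lambda\le_{\qu}\cP(Y\times Y)\times\cP({}^\omega Y)\times\mu$ for some $\mu$.
As $Y$ has two distinct elements, ${}^\omega Y$ contains two disjoint copies of
itself, each containing a copy of $Y\times Y$. So
$\cP(Y\times Y)\times\cP({}^\omega Y)\le_{\qu}\cP({}^\omega Y)$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (b). A well ordering of $\cP(\kappa)$ gives clause (a) of \ref{B}(2). So
${}^\kappa\lambda$ is the image of a well orderable set, and hence is well
orderable. The same then holds for $[\lambda]^\kappa\le_{\qu}{}^\kappa\lambda$.

Assume (a). The graph of a member of ${}^\kappa\lambda$ is a subset of
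$\lambda\times\lambda$ of cardinality $\kappa$, so ${}^\kappa\lambda$ is well
orderable. Both $[\lambda]^{\aleph_0}$ and $\cP(\kappa)$ are
$\le_{\qu}{}^\kappa\lambda$.
\end{proof}

The next statement may be compared with \cite[\S1]{Sh1005}, where the threshold
for the cofinalities is given in terms of $\hrtg(\cP(\cP(Y)))$.

\begin{conclusion}\label{cover}
Assume that $[\lambda]^{\aleph_0}$ is well orderable and $Y$ is infinite. Let
$\theta=\hrtg(\cP({}^\omega Y))$. If $Y$ is a cardinal as in \ref{B}(2), we may
take $\theta=\hrtg(\cP(Y))$ instead.

\noindent 1) There is a sequence $\langle K_\alpha:\alpha<\mu\rangle$ of subsets of
$\lambda$, each of order type $<\theta$, such that the range of every
$f\in{}^Y\lambda$ is included in some $K_\alpha$.

\noindent 2) If $\delta_y\le\lambda$ and $\cf(\delta_y)\ge\theta$ for $y\in Y$, then
$(\prod_{y\in Y}\delta_y,\le)$ has a well orderable cofinal subset.
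\end{conclusion}

\begin{proof}
Let $P$ be $\cP({}^\omega Y)$ or $\cP(Y)$ respectively, and let $F$ map
$P\times\mu$ onto ${}^Y\lambda$. Put $K_\alpha=\bigcup_{a\in P}\Rang(F(a,\alpha))$.
Then $K_\alpha\le_{\qu}P\times Y\le_{\qu}P\times P\le_{\qu}P$, which gives (1). For
(2), use the functions $y\mapsto\sup(K_\alpha\cap\delta_y)$ for $\alpha<\mu$.
\end{proof}

\section{Concluding remarks}\label{s3}

\begin{remark}\label{sharp}
1) The index set in \ref{B}(2) cannot be reduced. If
${}^\kappa\lambda\le_{\qu}P\times\mu$, then already
$\cP(\kappa)\le_{\qu}P\times\mu$.

\noindent 2) Uncountable cofinality is needed in \ref{C}(2), granted large
cardinals. For well orderability, see the model of Apter and Magidor \cite{ApMg}.
For $\HOD$, it is shown in \cite{BCGHP} that $\aleph_\omega$ can be the least
ordinal with a subset outside $\HOD$.

\noindent 3) Theorem \ref{rep} says something in $\ZFC$ too, where clause (a) is
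automatic. If $\HOD$ contains all countable subsets of $\lambda$, then every
$\kappa$-sequence from $\lambda$ is ordinal definable from a subset of $\kappa$.
\end{remark}

In \cite[2.9, 2.13, 3.3]{Sh835} the successor of a singular $\mu$ is shown to be
regular, or not measurable, under further hypotheses on $\mu$. The case in which
$|\alpha|^{\aleph_0}\ge\mu$ for some $\alpha<\mu$ is raised as a question in
\cite[\S(0A)]{Sh1005}. No further hypothesis is needed. We record this for
completeness, but the work was already done in \cite[Theorem 3.1]{LS}; Theorem
\ref{key} is not used.

\begin{observation}
If $\mu$ is a singular cardinal and $[\mu^+]^{\aleph_0}$ is well orderable, then
there is a sequence $\langle e_\alpha:\alpha<\mu^+\rangle$ of one-to-one functions
$e_\alpha:\alpha\to\mu$. Hence $\mu^+$ is regular and not measurable.
\end{observation}

\begin{proof}
Let $q$ be a well ordering of $[\mu^+]^{\aleph_0}$. For limit $\delta<\mu^+$, let
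$C_\delta$ be given by \ref{ladder} for $q$ and $\sigma=\cf(\delta)$. Every cofinal
map from $\sigma$ to $\delta$ is tight. So $|C_\delta|\le\cf(\delta)<\mu$, and
$\otp(C_\delta)<\mu$.

Now argue as in \cite[3.3]{Sh835}. Let $e_0=\emptyset$. Let
$e_{\alpha+1}(\alpha)=0$ and $e_{\alpha+1}(\beta)=1+e_\alpha(\beta)$ for
$\beta<\alpha$. For limit $\delta$ and $\beta<\delta$, let $e_\delta(\beta)$ be the
code in $\mu$ of the pair $(\otp(C_\delta\cap\gamma),e_\gamma(\beta))$, where
$\gamma=\min(C_\delta\setminus(\beta+1))$. By induction these functions are
one-to-one.

A cofinal subset of $\mu^+$ of size $\le\mu$ would now give a one-to-one map from
$\mu^+$ into $\mu\times\mu$. So $\mu^+$ is regular. Suppose that $U$ is a
non-principal $\mu^+$-complete ultrafilter on $\mu^+$. For each $\beta<\mu^+$ there
is a unique $\zeta_\beta<\mu$ with
$\{\alpha>\beta:e_\alpha(\beta)=\zeta_\beta\}\in U$. The map
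$\beta\mapsto\zeta_\beta$ is then one-to-one, which is impossible.
\end{proof}

\begin{question}
1) Does \ref{B}(2) hold without clauses (a) and (b)? In the proof of \ref{rep},
clause (a) is used only to put the $f_i$ and $d_i$ into a single model $N_a$.

\noindent 2) Can $\DC$ be weakened to countable choice in Theorem \ref{A}?
\end{question}

\end{document}
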